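\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aop}{\mathbf{a}}
\DeclareMathOperator{\diw}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\meas}{meas}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Non-coercive problems with integrable data]
{A short existence proof for non-coercive elliptic problems with integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ben Cheikh Ali and Guib\'e on the
existence of a renormalized solution to
\[
\lambda(x,u)-\diw\big(\aop(x,Du)+\Phi(x,u)\big)=f\in L^1(\Omega)
\]
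with mixed boundary conditions. The assumptions are the original ones,
including the limit case $p=N$. We pass to the limit in the approximate
problems only once, before knowing that the limit is finite, and obtain an
inequality of Minty type. One family of test functions in this inequality
then gives the finiteness of the limit, the decay of its energy and the
equation.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the mixed problem
\begin{align}
\lambda(x,u)-\diw\big(\aop(x,Du)+\Phi(x,u)\big)&=f &&\text{in }\Omega,\label{P1}\\
\big(\aop(x,Du)+\Phi(x,u)\big)\cdot\mathbf{n}&=0 &&\text{on }\Gamma_n,\label{P2}\\
u&=0 &&\text{on }\Gamma_d.\label{P3}
\end{align}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded connected Lipschitz open set
with outer normal $\mathbf{n}$, the part $\Gamma_d$ of $\partial\Omega$ has
positive surface measure, and $\Gamma_n=\partial\Omega\setminus\Gamma_d$. The
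field $\aop$ is monotone, perhaps not strictly, and has growth of order $p-1$,
where $1<p\le N$. The function $\lambda(x,s)$ has the sign of $s$, and
$|\Phi(x,s)|\le|b(x)|(1+|s|)^{p-1}$. Two obstacles prevent a direct use of
monotone operator theory: $f$ is only integrable, and coercivity may fail
because $b$ is not small.

M.~Ben Cheikh Ali and O.~Guib\'e proved in \cite[Theorem 3.1]{BG} that
\eqref{P1}--\eqref{P3} has a renormalized solution (see \cite{DMOP} for this
notion and its history). Related Dirichlet problems are treated in \cite{B96}
for integrable data and in \cite{Dr,GM} for measure data. The proof in
\cite{BG} establishes three facts about a sequence $u_j$ of approximate
solutions. First, $\ln(1+|u_j|)$ is bounded in $W^{1,p}(\Omega)$, so that the
limit $u$ is finite. Second,
\[
\lim_{n\to\infty}\limsup_{j\to\infty}\frac1n\int_{\{|u_j|<n\}}|Du_j|^p\,dx=0.
\]
Third, by a cut-off argument resting on this double limit, the truncated
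fluxes and energy densities of $u_j$ converge weakly to those of $u$. The limit
is then taken in the renormalized formulation. The same scheme is followed for
the Neumann problem in \cite{BGM}.

The proof given here needs none of these three facts. The only estimate on
$u_j$ is the immediate one for its truncations at a fixed height. It yields a
limit $u$ with values in $[-\infty,+\infty]$, and this limit satisfies a simple
inequality (Lemma \ref{lem:minty}). The sequence plays no further role. With
$T_n$ the truncation at height $n$ and $\varphi h(u)$ the usual renormalized
test function, we insert
\[
z=\frac{T_n(u)}{n}+t\,\varphi h(u)
\]
in the inequality. The choice $t=0$ shows that $u$ is finite and that its
energy decays, and small $t$ of either sign gives the equation. The logarithmic
estimate can be dropped because the energy estimate for the limit does not see
the set $\{|u|=\infty\}$. The non-coercive term has to be absorbed only on
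$\{R<|u|<\infty\}$, and the measure of this set tends to zero as $R\to\infty$
whether or not $u$ is finite.

Several ingredients come from earlier work. Truncated differences are the test
functions of the theory of entropy solutions \cite{BBGGPV}. The idea of
combining them with Minty's argument \cite{Mi}, so that the gradients need only
converge weakly, is due to L.~Boccardo and L.~Orsina \cite{BO} (see also
\cite{B02}). Lemma \ref{lem:minty} adapts it to a non-coercive operator and to
a limit that may be infinite. The absorption of $\Phi$ on a small set, through
the Sobolev or the Trudinger inequality, is taken from \cite{BG}. For data in
$W^{-1,p'}(\Omega)$, the logarithmic estimate is avoided in
\cite[Lemma 3.1]{FGMZ} by a contradiction argument which uses the sets
$\{0<|v|<\varepsilon\}$ much as we use $\{R<|u|<\infty\}$. Our contribution is
to draw every requirement of the definition, finiteness included, from the one
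limit inequality.

The note is arranged as follows. Section 2 contains the hypotheses, the
definition of a solution and the classical tools. The existence theorem is
stated and proved in Section 3. The uniqueness results of \cite[Section 4]{BG}
are separate statements under further hypotheses, and we do not revisit them.

\section{Assumptions and definitions}

\subsection{Notations and hypotheses}

Let $1<p\le N$ and $p'=p/(p-1)$, and write $\|\cdot\|_q$ for the norm of
$L^q(\Omega)$. Let $V$ be the space of those $v\in W^{1,p}(\Omega)$ whose trace
vanishes on $\Gamma_d$. By Poincar\'e's inequality, $\|Dv\|_p$ is an equivalent
norm on $V$. For $k>0$ and $s\in[-\infty,+\infty]$ we put
$T_k(s)=\max(-k,\min(s,k))$.

The functions $\aop:\Omega\times\R^N\to\R^N$, $\lambda:\Omega\times\R\to\R$ and
$\Phi:\Omega\times\R\to\R^N$ are of Carath\'eodory type. For almost every $x$,
all $\xi,\xi'\in\R^N$, all $s\in\R$ and all $k>0$, they satisfy
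\begin{gather}
\aop(x,\xi)\cdot\xi\ge\alpha|\xi|^p,\label{coer}\\
\big(\aop(x,\xi)-\aop(x,\xi')\big)\cdot(\xi-\xi')\ge0,\label{mono}\\
|\aop(x,\xi)|\le\beta\big(|d(x)|+|\xi|^{p-1}\big),\label{grow}\\
\lambda(x,s)s\ge0,\qquad |\lambda(x,s)|\le c_k\ \text{ if }|s|\le k,\label{lam}\\
|\Phi(x,s)|\le|b(x)|(1+|s|)^{p-1},\label{phi}
\end{gather}
where $\alpha,\beta,c_k$ are positive constants, $d\in L^{p'}(\Omega)$, and $b$
is measurable with
\begin{equation}\label{hypb}
\begin{cases}
b\in L^{N/(p-1)}(\Omega)&\text{if }p<N,\\[2pt]
(1+|b|)^{N/(N-1)}\big(\ln(1+|b|)\big)^{N-1}\in L^1(\Omega)&\text{if }p=N.
\end{cases}
\end{equation}
In both cases $b\in L^{p'}(\Omega)$. Finally,
\begin{equation}\label{hypf}
f\in L^1(\Omega).
\end{equation}
These are the hypotheses of \cite{BG}.

\subsection{Definition of a renormalized solution}

Let $u:\Omega\to[-\infty,+\infty]$ be measurable, with $T_k(u)\in V$ for all
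$k>0$. As in \cite{BBGGPV}, its gradient is defined on $\{|u|<\infty\}$ by
setting $Du=DT_k(u)$ on $\{|u|<k\}$.

\begin{definition}
Such a function $u$ is a renormalized solution of \eqref{P1}--\eqref{P3} if it
is finite almost everywhere, if
\begin{equation}\label{decay}
\lim_{n\to\infty}\frac1n\int_{\{|u|<n\}}\aop(x,Du)\cdot Du\,dx=0,
\end{equation}
and if
\begin{equation}\label{ren}
\int_\Omega\Big[\big(\aop(x,Du)+\Phi(x,u)\big)\cdot Dw+\lambda(x,u)w\Big]dx
=\int_\Omega fw\,dx
\end{equation}
whenever $w=\varphi h(u)$, with $\varphi\in V\cap L^\infty(\Omega)$ and
$h\in W^{1,\infty}(\R)$ compactly supported.
\end{definition}

\begin{remark}\label{rem:w}
If $h$ is supported in $[-k,k]$, then $w=\varphi h(T_k(u))$ belongs to
$V\cap L^\infty(\Omega)$, and $w$ and $Dw$ vanish a.e.\ on $\{|u|\ge k\}$. Hence
the integrals in \eqref{ren} are finite. Expanding
$Dw=h(u)D\varphi+\varphi h'(u)Du$ gives the equation as it is written in
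\cite{BG}.
\end{remark}

\subsection{Classical tools and a lemma}

We use freely the theorems of Sobolev and Rellich, the chain rule, and the fact
that the gradient of a Sobolev function vanishes a.e.\ on each of its level
sets. We quote two further results.

\smallskip
\noindent{\slshape Surjectivity} (see \cite[Chapter 2]{Li} or
\cite[Chapter 27]{Ze}). Let $A:V\to V'$ be bounded, continuous and monotone,
and let $B:V\to V'$ send weakly convergent sequences $v_i\rightharpoonup v$ to
strongly convergent sequences $Bv_i\to Bv$. If
$\langle Av+Bv,v\rangle/\|Dv\|_p\to+\infty$ as $\|Dv\|_p\to\infty$, then $A+B$
is onto.

\smallskip
\noindent{\slshape Trudinger's inequality} \cite{Tr}. If $p=N$, there are
$\kappa,K>0$ such that
\begin{equation}\label{trud}
\int_\Omega\exp\big(\kappa|v|^{N/(N-1)}\big)\,dx\le K
\quad\text{for all }v\in V\text{ with }\|Dv\|_N\le1.
\end{equation}

Beyond the fact that $b\in L^{p'}(\Omega)$, condition \eqref{hypb} enters only
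through the next lemma.

\begin{lemma}\label{lem:small}
For every $\eta>0$ there is $\delta>0$ such that, if $S\subset\Omega$ is
measurable and $\meas(S)\le\delta$, then
\[
\int_S|b|^{p'}|v|^p\,dx\le\eta\int_\Omega|Dv|^p\,dx\qquad\text{for all }v\in V.
\]
\end{lemma}

\begin{proof}
We may assume $\|Dv\|_p=1$. If $p<N$, the inequalities of H\"older and Sobolev
bound the left-hand side by $C\big(\int_S|b|^{N/(p-1)}dx\big)^{p/N}$, which
tends to zero with $\meas(S)$.

If $p=N$, put $\rho=(1+|b|)^{p'}$ and $g=\exp(\kappa|v|^{p'}/4)$. Considering
the cases $g\le\rho$ and $g>\rho$, and using $(\ln g)^{N-1}\le(N-1)!\,g$, we get
\[
(\kappa/4)^{N-1}|b|^{p'}|v|^N\le\rho(\ln g)^{N-1}
\le\rho(\ln\rho)^{N-1}+(N-1)!\,g^2 .
\]
The first term on the right does not depend on $v$ and is integrable by
\eqref{hypb}. For the second, \eqref{trud} and the Cauchy--Schwarz inequality
give $\int_Sg^2dx\le(K\meas(S))^{1/2}$.
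\end{proof}

\section{Existence of a renormalized solution}

\begin{theorem}[Ben Cheikh Ali and Guib\'e]\label{thm}
If \eqref{coer}--\eqref{hypf} hold, then problem \eqref{P1}--\eqref{P3} has a
renormalized solution.
\end{theorem}

\begin{proof}
{\slshape Step 1. Approximation.} For an integer $j\ge1$ let
\[
\lambda_j(x,s)=\lambda(x,T_j(s)),\qquad\Phi_j(x,s)=\Phi(x,T_j(s)),\qquad
f_j=T_j(f).
\]
There is $u_j\in V$ such that, for all $\psi\in V$,
\begin{equation}\label{approx}
\int_\Omega\Big[\big(\aop(x,Du_j)+\Phi_j(x,u_j)\big)\cdot D\psi
+\lambda_j(x,u_j)\psi\Big]dx=\int_\Omega f_j\psi\,dx .
\end{equation}
Indeed, by \eqref{coer}--\eqref{grow}, $\aop$ defines a bounded, continuous,
monotone and coercive operator $A:V\to V'$. Since $|\lambda_j|\le c_j$ and
$|\Phi_j|\le(1+j)^{p-1}|b|\in L^{p'}(\Omega)$, the other two terms define an
operator $B$ with bounded range. By Rellich's theorem and dominated convergence,
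$B$ turns weak convergence into strong convergence. So $A+B$ is onto.

Taking $\psi=T_k(u_j)$ and dropping the nonnegative term in $\lambda_j$, we find
\[
\alpha\|DT_k(u_j)\|_p^p\le k\|f\|_1+(1+k)^{p-1}\|b\|_{p'}\|DT_k(u_j)\|_p .
\]
Thus $(T_k(u_j))_j$ is bounded in $V$ for each $k>0$. By Rellich's theorem and a
diagonal argument, we may pass to a subsequence along which $T_k(u_j)$
converges a.e.\ for every integer $k\ge1$. Then $u_j$ converges a.e.\ to a
measurable function $u:\Omega\to[-\infty,+\infty]$, and $T_k(u)\in V$ for all
$k>0$ by weak compactness.

\medskip
{\slshape Step 2. The limit inequality.}

\begin{lemma}\label{lem:minty}
Let $n\ge1$, and let $z\in V$ satisfy $|z|\le1$ a.e.\ in $\Omega$ and
$z=\sign(u)$ a.e.\ on $\{|u|\ge n\}$. Then
\begin{equation}\label{key}
\int_{\{|u|<n\}}\Big[\big(\aop(x,Du-Dz)+\Phi(x,u)\big)\cdot Dz
+\lambda(x,u)z\Big]dx\le\int_\Omega fz\,dx .
\end{equation}
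\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:minty}]
Put $v=T_n(u)-z$, $z_j=T_1(u_j-v)$ and $m=n+2$. Since $|v|\le m-1$,
\begin{equation}\label{sat}
z_j=\sign(u_j)\quad\text{and}\quad Dz_j=0\qquad\text{a.e. on }\{|u_j|\ge m\},
\end{equation}
and $z_j=T_1(T_m(u_j)-v)$ is bounded in $V$. The assumptions on $z$ give
$T_1(u-v)=z$. Hence $z_j\to z$ a.e.\ and weakly in $V$. We take $\psi=z_j$ in
\eqref{approx}, with $j\ge m$. The right-hand side tends to
$\int_\Omega fz\,dx$ by dominated convergence.

At almost every point, $Dz_j$ equals either $0$ or $Du_j-Dv$. So \eqref{mono}
and \eqref{sat} give
\[
\big(\aop(x,Du_j)+\Phi_j(x,u_j)\big)\cdot Dz_j
\ge\big(\aop(x,Dv)+\Phi(x,T_m(u_j))\big)\cdot Dz_j .
\]
On the right, the first factor converges strongly in $L^{p'}(\Omega)^N$ by
\eqref{phi} and dominated convergence. The second converges weakly in
$L^p(\Omega)^N$ to $Dz$, which vanishes a.e.\ on $\{|u|\ge n\}$. The integral of
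their product therefore tends to
\[
\int_{\{|u|<n\}}\big(\aop(x,Du-Dz)+\Phi(x,u)\big)\cdot Dz\,dx .
\]

Finally, $\lambda_j(x,u_j)z_j\ge-c_m$ by \eqref{lam} and \eqref{sat}. This
function converges to $\lambda(x,u)z$ a.e.\ on $\{|u|<n\}$. At almost every
point of $\{|u|\ge n\}$ it is nonnegative for large $j$, because $u_j$ and $z_j$
both have the sign of $u$ there for large $j$. By Fatou's lemma,
\[
\liminf_{j\to\infty}\int_\Omega\lambda_j(x,u_j)z_j\,dx
\ge\int_{\{|u|<n\}}\lambda(x,u)z\,dx ,
\]
and \eqref{key} follows.
\end{proof}

{\slshape Step 3. Finiteness of $u$ and decay of the energy.} For $n\ge2$
consider the finite quantities
\[
E_n=\int_{\{|u|<n\}}|Du|^pdx,\quad
P_n=\int_{\{|u|<n\}}|\Phi(x,u)|^{p'}dx,\quad
F_n=\int_\Omega|fT_n(u)|\,dx .
\]
By \eqref{coer},
\begin{equation}\label{half}
\aop\big(x,(1-\tfrac1n)\xi\big)\cdot\xi\ge2^{1-p}\alpha|\xi|^p .
\end{equation}
Take $z=T_n(u)/n$ in \eqref{key}, drop the nonnegative term in $\lambda$ and
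multiply by $n$. This gives $2^{1-p}\alpha E_n\le F_n+P_n^{1/p'}E_n^{1/p}$.
By Young's inequality,
\begin{equation}\label{En}
E_n\le C_0(F_n+P_n),\qquad C_0=C_0(\alpha,p)>0.
\end{equation}

The sets $S_R=\{R<|u|<\infty\}$ decrease to the empty set as $R\to\infty$, so
their measure tends to zero. Fix $R\ge1$ so large that Lemma \ref{lem:small}
applies to $S_R$ with $\eta=1/(2^{p+1}C_0)$. Since
$\{|u|<n\}\subset\{|u|\le R\}\cup S_R$, condition \eqref{phi} gives
\begin{align*}
P_n&\le(1+R)^p\|b\|_{p'}^{p'}+2^p\int_{S_R}|b|^{p'}|T_n(u)|^p\,dx\\
&\le(1+R)^p\|b\|_{p'}^{p'}+\frac{E_n}{2C_0}.
\end{align*}
From now on $C$ denotes constants independent of $n$. Combining the last
inequality with \eqref{En}, we obtain
\begin{equation}\label{EP}
E_n+P_n\le C(1+F_n).
\end{equation}
In particular, by Poincar\'e's inequality,
\[
n^p\meas\{|u|=\infty\}\le\|T_n(u)\|_p^p\le CE_n\le C(1+n\|f\|_1).
\]
As $p>1$, letting $n\to\infty$ shows that $u$ is finite a.e. Hence
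$T_n(u)/n\to0$ a.e., and $F_n/n\to0$ by dominated convergence. Now \eqref{EP}
yields
\begin{equation}\label{on}
\lim_{n\to\infty}\frac{E_n+P_n}{n}=0 .
\end{equation}
This proves \eqref{decay}, because
$0\le\aop(x,Du)\cdot Du\le\beta(|d|^{p'}+2|Du|^p)$.

\medskip
{\slshape Step 4. The equation.} Let $w=\varphi h(u)$ and $k$ be as in Remark
\ref{rem:w}. Fix $t\in\R$ with $|t|\,\|w\|_\infty\le1/2$, and for
$n\ge\max(2,2k)$ put
\[
\zeta_n=\frac{T_n(u)}{n}+tw .
\]
On $\{|u|<k\}$ both terms are at most $1/2$ in absolute value, and elsewhere
$w=0$. So we may take $z=\zeta_n$ in \eqref{key}. On $\{k\le|u|<n\}$ we have
$\zeta_n=u/n$. There, by \eqref{half} and \eqref{lam}, the integrand in
\eqref{key} is at least
\[
-\frac1n|\Phi(x,u)|\,|Du|\ge-\frac1n\big(|\Phi(x,u)|^{p'}+|Du|^p\big).
\]
Consequently
\begin{multline*}
\int_{\{|u|<k\}}\Big[\big(\aop(x,Du-D\zeta_n)+\Phi(x,u)\big)\cdot D\zeta_n
+\lambda(x,u)\zeta_n\Big]dx\\
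\le t\int_\Omega fw\,dx+\frac{F_n+E_n+P_n}{n}.
\end{multline*}
Let $n\to\infty$. The last term tends to zero by Step 3. On the fixed set
$\{|u|<k\}$ we have $\zeta_n=u/n+tw$ and $D\zeta_n=Du/n+tDw$, so dominated
convergence applies on the left, by \eqref{grow}--\eqref{phi}. We obtain
$tI(t)\le0$, where
\[
I(t)=\int_{\{|u|<k\}}\Big[\big(\aop(x,Du-tDw)+\Phi(x,u)\big)\cdot Dw
+\big(\lambda(x,u)-f\big)w\Big]dx .
\]
This holds for all small $t$ of either sign, and $I$ is continuous by
\eqref{grow} and dominated convergence. Therefore $I(0)=0$, which is
\eqref{ren}.
\end{proof}

\begin{remark}
The level $R$, and with it the constant in \eqref{EP}, depends on $u$. This is
harmless, because $u$ is fixed before $R$ is chosen. It is also where the work
is saved: to make the same absorption on the approximate solutions, one needs
$\meas\{|u_j|>R\}$ to be small uniformly in $j$, and that requires a separate
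estimate.
\end{remark}

\end{document}
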